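\documentclass[12pt,leqno,fleqn]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Reguera--Scurry theorem]{A short proof of the Reguera--Scurry theorem on the maximal function and the Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reguera and Scurry showed that a two weight bound for the Hardy--Littlewood maximal operator, together with the dual bound, does not imply the corresponding bound for the Hilbert transform. We give a short proof. It produces a single weight $w$, with $Mw=w$ wherever $w>0$, which serves for all $1<p<\infty$ and for both the one weight and the two weight problem. The inductive choice of signs and the multiscale estimates of Reguera and Thiele are replaced by one rescaling step, which shows that a certain best constant dominates every partial sum of a harmonic series.
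\end{abstract}

\maketitle

\section{Introduction}

For an almost everywhere positive weight $w$ and $1<p<\infty$, the Hardy--Littlewood maximal operator $M$ and the Hilbert transform $H$ are bounded on $L^p(w)$ under the same condition, $w\in A_p$. A conjecture attributed to Muckenhoupt and Wheeden proposed a version of this link for pairs of weights. For the Hilbert transform it reads as follows, with $p'=p/(p-1)$.

\begin{conjecture}[Muckenhoupt--Wheeden]\label{c.MW}
For weights $w$ and $v$, one has $H:L^p(v)\to L^p(w)$ exactly when
\[
M:L^p(v)\to L^p(w)\quad\text{and}\quad M:L^{p'}(w^{1-p'})\to L^{p'}(v^{1-p'}).
\]
\end{conjecture}

Reguera and Scurry \cite{RS} disproved the conjecture. They also showed that the one weight equivalence breaks down for weights that vanish on a set of positive measure. We reprove their three theorems, of which the second is the main one. The conventions for vanishing weights are those of \cite{RS} and are recalled in Section \ref{s.basic}.

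\begin{theorem}\label{t.one}
There is a nontrivial weight $w$ such that, for every $1<p<\infty$, the operator $M$ is bounded on $L^p(w)$ and $H$ is not.
\end{theorem}

\begin{theorem}\label{t.main}
There is a nontrivial weight $w$ such that, for every $1<p<\infty$ and with $v=(Mw/w)^pw$,
\begin{align}
M&:L^p(v)\to L^p(w),\label{e.M1}\\
M&:L^{p'}(w^{1-p'})\to L^{p'}\bigl(w/(Mw)^{p'}\bigr),\label{e.M2}
\end{align}
while $H$ is not bounded from $L^p(v)$ to $L^p(w)$.
\end{theorem}

\begin{theorem}\label{t.measures}
There are measures $\gamma$ and $\lambda$ such that $f\mapsto H(f\gamma)$ is bounded from $L^2(\gamma)$ to $L^2(\lambda)$ and $f\mapsto M(f\gamma)$ is not.
\end{theorem}

In \cite{RS}, the difficulty of the first two theorems lies in a lemma of Reguera and Thiele \cite{RT}, which grew out of Reguera's dyadic example \cite{R}. It provides weights with $Mw_k\lesssim w_k$ and $|Hw_k|\gtrsim kw_k$ on a set carrying a third of the mass. These weights are limits of a triadic construction. The lower bound comes from splitting $Hw_k$ into six terms, and a sign is chosen inductively at every node so that two uncontrolled terms do not cancel the main one. Criado and Soria \cite{CS} shortened the treatment of $M$ and extended the theorems to higher dimensions, with a similar splitting and choice of signs. The construction of \cite{RT} also underlies \cite{CLO,K}. Hoang and Moen \cite{HM} need no signs, but they treat a positive sparse operator in place of $H$.

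We keep the basic picture of \cite{RT}: an interval of constant density stands beside $N$ pieces of the same mass, and these generate a harmonic sum. The new point is to estimate only the number
\[
\Phi(w)=\int_{\{w>0\}}Hw\,dx .
\]
It is unchanged by dilations that preserve mass. We may therefore shrink the $N$ pieces as much as we please, and every unwanted interaction becomes the integral of a bounded function over a set of arbitrarily small measure. There are no signs to choose, no smoothness of the kernel is used, and only one scale is examined. The resulting weight satisfies $Mw=w$ on $\{w>0\}$, so that $v=w$, and the bound for $H$ fails already on indicators of finite unions of intervals.

Deriving an inequality for a best constant by assembling rescaled near-extremizers is the usual device of the Bellman function method; see \cite{NRVV} for its use on the related $A_1$ problem. The bounds for $M$ follow from two known pointwise inequalities. The first is the observation behind the Fefferman--Stein inequality \cite{FS}, and the second is used in \cite{RT,CS}.

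Theorem \ref{t.measures} is independent of the other two and is included for completeness. As in \cite{RS}, the measures are those of Lacey, Sawyer and Uriarte-Tuero \cite{LSU}. Instead of quoting their bound for $H$, we deduce it from the orthogonality of Cauchy kernels. That orthogonality belongs to Clark's theory \cite{C} (see also \cite{BMS}), and it appears for Ahlfors regular measures, with the size estimates we need, in \cite{W}.

Section \ref{s.basic} fixes notation and Section \ref{s.weights} contains the construction. Theorems \ref{t.one}, \ref{t.main} and \ref{t.measures} are proved in Sections \ref{s.one}, \ref{s.two} and \ref{s.measures}, respectively.

\section{Basic concepts}\label{s.basic}

A weight is a locally integrable function $w\ge0$ on $\mathbb R$. We write $w(Q)=\int_Qw$ and $E_w=\{w>0\}$. Functions in the domain space $L^p(w)$ are required to vanish off $E_w$, and expressions such as $w^{1-p'}$ or $Mw/w$ are taken to be zero off $E_w$. With $Q$ ranging over bounded open intervals,
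\[
Mf(x)=\sup_{Q\ni x}\frac1{|Q|}\int_Q|f|,\qquad
Hf(x)=\mathrm{p.v.}\int\frac{f(y)}{y-x}\,dy .
\]

We use two classical facts. The first is that $H$ is bounded on $L^2(\mathbb R)$ and antisymmetric:
\begin{equation}\label{e.anti}
\int f\,Hg=-\int g\,Hf,\qquad f,g\in L^2(\mathbb R).
\end{equation}
The second concerns the weighted maximal function
\[
M_wg(x)=\sup_{Q\ni x,\ w(Q)>0}\frac1{w(Q)}\int_Q|g|\,w .
\]
For every weight $w$ on the line,
\begin{equation}\label{e.Mw}
\|M_wg\|_{L^q(w)}\le C_q\|g\|_{L^q(w)},\qquad 1<q<\infty .
\end{equation}
Indeed, a finite family of intervals has a subfamily with the same union and overlap at most two. This gives the weak type $(1,1)$ bound, which is then interpolated with the trivial bound on $L^\infty(w)$.

\section{Construction of the weight}\label{s.weights}

A \emph{block} is a compactly supported step function $w\ge0$, with finitely many steps, such that
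\[
\int w=1\qquad\text{and}\qquad Mw=w\ \text{ on }E_w .
\]
For example, $1_{(0,1)}$ is a block, and $\Phi(1_{(0,1)})=0$ by \eqref{e.anti}. A \emph{copy} of $w$ is a function $a^{-1}w((x-b)/a)$ with $a>0$ and $b\in\mathbb R$. Both $M$ and $H$ commute with translations and dilations, so a copy of a block is a block with the same value of $\Phi$. Every block has a copy supported in any prescribed open interval.

Let $I_j=(3j,3j+1)$ for $j\ge0$. Blocks placed in these intervals can be added.

\begin{lemma}\label{l.sum}
Let $W=\sum_jw_j$ be a finite or infinite sum of blocks with $E_{w_j}\subset I_j$. Then $MW=W\ge1$ on $E_W$.
\end{lemma}

\begin{proof}
Let $x\in E_{w_j}$. Then $MW(x)\ge Mw_j(x)=W(x)$, and averaging over $I_j$ gives $Mw_j(x)\ge1$. Now let $Q\ni x$ meet exactly $m$ of the intervals $I_i$. If $m=1$, then $W(Q)/|Q|\le Mw_j(x)=W(x)$. If $m\ge2$, then $Q$ contains $m-1$ gaps of length $2$, so
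\[
\frac{W(Q)}{|Q|}\le\frac m{2(m-1)}\le1\le W(x).\qedhere
\]
\end{proof}

The next proposition takes the place of the Reguera--Thiele lemma.

\begin{proposition}\label{p.key}
The supremum $S$ of $\Phi(w)$ over all blocks $w$ is $+\infty$.
\end{proposition}

\begin{proof}
Fix a block $w$, an integer $N\ge1$ and $0<\varepsilon<1$. Let $w_0=1_{(0,1)}$, and for $1\le j\le N$ let $w_j$ be a copy of $w$ supported in $(3j,3j+\varepsilon)$. Put $W=w_0+\dots+w_N$. By Lemma \ref{l.sum}, $W/(N+1)$ is a block, so
\[
(N+1)S\ge\Phi(W)=\sum_{i,j=0}^N\int_{E_{w_i}}Hw_j\,dx .
\]
The terms with $i=j$ add up to $N\Phi(w)$. A term with $i=0$ and $j\ge1$ is at least $1/(3j+1)$, because $0<y-x<3j+1$ for $x\in I_0$ and $y\in I_j$. In each of the remaining $N^2$ terms we have $|E_{w_i}|\le\varepsilon$, and $|Hw_j|\le1/2$ on $E_{w_i}$ because $\operatorname{dist}(I_i,I_j)\ge2$. Hence
\begin{equation}\label{e.step}
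(N+1)S\ge\Phi(W)\ge N\Phi(w)+\sum_{j=1}^N\frac1{3j+1}-\frac{N^2\varepsilon}2 .
\end{equation}
Let $\varepsilon\to0$ and take the supremum over $w$. If $S$ were finite, we could subtract $NS$ and obtain $S\ge\sum_{j=1}^N1/(3j+1)$ for every $N$, which is impossible.
\end{proof}

For each $k\ge1$ we now choose a block $w_k$ with $\Phi(w_k)\ge k$. Passing to a copy, we arrange that $E_{w_k}\subset I_k$. Our weight is the sum of these blocks, and Lemma \ref{l.sum} applies to it:
\begin{equation}\label{e.w}
w=\sum_{k\ge1}w_k,\qquad Mw=w\ge1\ \text{ on }E_w .
\end{equation}
In particular, $v=(Mw/w)^pw=w$ for every $p$.

\begin{remark}
The blocks can be made explicit. Fix $N\ge4$ and $\varepsilon=N^{-2}$, start from $1_{(0,1)}$, and apply the step $w\mapsto W/(N+1)$ exactly $N$ times. Since $(N/(N+1))^N\le1/2$, the second inequality in \eqref{e.step} shows that the resulting block has $\Phi\ge\frac12\sum_{j=1}^N\frac1{3j+1}-\frac14$.
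\end{remark}

\section{One weight: Proof of Theorem \ref{t.one}}\label{s.one}

\subsection{The Hilbert transform is unbounded}
Let $w$ be the weight \eqref{e.w} and let $f_k$ be the indicator of $E_{w_k}$. Then $\|f_k\|_{L^p(w)}^p=\int w_k=1$. On the other hand, \eqref{e.anti} and H\"older's inequality for the probability measure $w_k\,dx$ give
\begin{equation}\label{e.H}
k\le\int f_k\,Hw_k=-\int w_k\,Hf_k\le\|Hf_k\|_{L^p(w_k)}\le\|Hf_k\|_{L^p(w)} .
\end{equation}
So $H$ is unbounded on $L^p(w)$.

\subsection{The maximal function is bounded}
This part does not depend on the construction.

\begin{proposition}\label{p.M1}
The bound \eqref{e.M1} holds for every weight $w$ such that $Mw$ is finite on $E_w$.
\end{proposition}

\begin{proof}
Let $f$ vanish off $E_w$. Intervals with $w(Q)=0$ do not contribute to $Mf$, and for the others
\begin{equation}\label{e.avg}
\frac1{|Q|}\int_Q|f|=\frac1{w(Q)}\int_Q|f(y)|\,\frac{w(Q)}{|Q|}\,dy .
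\end{equation}
Since $w(Q)/|Q|\le Mw(y)$ for $y\in Q$, we get $Mf\le M_w(f\,Mw/w)$. By \eqref{e.Mw},
\[
\|Mf\|_{L^p(w)}\le C_p\|f\,Mw/w\|_{L^p(w)}=C_p\|f\|_{L^p(v)}.\qedhere
\]
\end{proof}

The weight \eqref{e.w} has $v=w$, so $M$ is bounded on $L^p(w)$. This proves Theorem \ref{t.one}.

\section{Two weights, failure of sufficiency: Proof of Theorem \ref{t.main}}\label{s.two}

We use the same weight. Since $v=w$, estimate \eqref{e.H} shows that $H$ is unbounded from $L^p(v)$ to $L^p(w)$, and Proposition \ref{p.M1} gives \eqref{e.M1}. The following proposition completes the proof.

\begin{proposition}\label{p.M2}
The bound \eqref{e.M2} holds for every weight $w$ such that $Mw$ is finite on $E_w$.
\end{proposition}

\begin{proof}
Let $f$ vanish off $E_w$ and let $x\in Q\cap E_w$. Using $w(Q)/|Q|\le Mw(x)$ in \eqref{e.avg}, we get $Mf\le Mw\cdot M_w(f/w)$ on $E_w$. By \eqref{e.Mw},
\[
\int(Mf)^{p'}\frac w{(Mw)^{p'}}\le\int\bigl(M_w(f/w)\bigr)^{p'}w\le C_{p'}^{p'}\int|f|^{p'}w^{1-p'}.\qedhere
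\]
\end{proof}

\begin{remark}
There is also a single $f\in L^p(v)$ with $\int|Hf|^pw=\infty$. Indeed, $L^p(v)=L^p(w)$ embeds continuously in $L^p(\mathbb R)$ by \eqref{e.w}, and $H$ is bounded on $L^p(\mathbb R)$. If no such $f$ existed, the closed graph theorem would make $f\mapsto1_{E_w}Hf$ bounded on $L^p(w)$.
\end{remark}

\begin{remark}
Theorem \ref{t.main} holds as well for the everywhere positive weight $\tilde w=w+1$, for which no convention is needed. The function $M\tilde w=Mw+1$ is locally bounded, so Propositions \ref{p.M1} and \ref{p.M2} apply. On $E_w$ we have $\tilde v=(M\tilde w/\tilde w)^p\tilde w=\tilde w\le2w$. Thus $\|f_k\|_{L^p(\tilde v)}^p\le2$, while $\|Hf_k\|_{L^p(\tilde w)}\ge k$.
\end{remark}

\section{Two weights, failure of necessity: Proof of Theorem \ref{t.measures}}\label{s.measures}

Let $\gamma$ be the middle thirds Cantor measure and $s=\log2/\log3$. Each interval $I$ retained in the construction of the Cantor set has $\gamma(I)=|I|^s$. It follows that $\gamma(Q)\lesssim|Q|^s$ for all intervals $Q$. It also follows that, for each removed interval $G=(a,b)$ and $0<t\le|G|$, both $[a-t,a]$ and $[b,b+t]$ have measure $\gtrsim t^s$. Therefore, for $x\in G$ and $\alpha\in\{1,2\}$,
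\begin{equation}\label{e.pot}
\int_{y\le a}\frac{d\gamma(y)}{(x-y)^\alpha}\approx(x-a)^{s-\alpha},\qquad
\int_{y\ge b}\frac{d\gamma(y)}{(y-x)^\alpha}\approx(b-x)^{s-\alpha},
\end{equation}
with absolute constants. To see the first estimate, put $t=x-a$. The interval $[a-t,a]$ gives the lower bound, and summing over the shells $2^nt\le x-y<2^{n+1}t$, $n\ge0$, gives the upper bound. The second estimate is symmetric.

By \eqref{e.pot} with $\alpha=1$, the continuous function $H\gamma$ runs from $-\infty$ to $+\infty$ on $G$, so it has a zero $\zeta_G\in G$. At that point the two integrals are equal, which forces $\zeta_G-a\approx b-\zeta_G\approx|G|$. Define
\[
k_G(y)=\frac1{y-\zeta_G},\qquad \lambda=\sum_G|G|^{2-s}\delta_{\zeta_G}.
\]
Up to a constant factor, $\lambda$ is the measure taken from \cite{LSU} in \cite{RS}. By \eqref{e.pot} with $\alpha=2$, we have $\|k_G\|_{L^2(\gamma)}^2\approx|G|^{s-2}$.

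\begin{proof}[Proof of Theorem \ref{t.measures}]
For $G\ne G'$, partial fractions give
\[
\int k_Gk_{G'}\,d\gamma=\frac{H\gamma(\zeta_G)-H\gamma(\zeta_{G'})}{\zeta_G-\zeta_{G'}}=0 .
\]
Since $H(f\gamma)(\zeta_G)=\int fk_G\,d\gamma$, Bessel's inequality yields
\[
\int|H(f\gamma)|^2\,d\lambda\approx\sum_G\frac{\bigl|\int fk_G\,d\gamma\bigr|^2}{\|k_G\|_{L^2(\gamma)}^2}\le\|f\|_{L^2(\gamma)}^2 .
\]
For the maximal function take $f=1\in L^2(\gamma)$. Averaging over the interval whose middle third is $G$ gives $M\gamma(\zeta_G)\ge(3|G|)^{s-1}$. There are $2^r$ removed intervals of length $3^{-r-1}$, so
\[
\int(M\gamma)^2\,d\lambda\gtrsim\sum_G|G|^s=\sum_{r\ge0}2^r\,2^{-r-1}=\infty.\qedhere
\]
\end{proof}

\end{document}
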